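\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{\bf Minimax Rates for Panel Experiments\\ with Population Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a single experiment on a network with $n$ units and neighborhoods of size at most $d$, the effect of treating everyone can be estimated with mean squared error of order $d^2/n$, and in the worst case no better. This paper determines how much of that cost disappears when the experiment runs for $T$ periods. Outcomes may depend arbitrarily on the assignments of neighbors, baselines may vary arbitrarily across units and time, and only the treatment effects are assumed to be stable. For every fixed $T$, the worst-case minimax risk over all adaptive designs and all estimators is of order $\min\{1,d^{1+1/T}/n\}$. It is attained by a staggered rollout whose holdout group is redrawn in every period. Once $T$ exceeds a multiple of $\log d$, a convex program gives the minimax risk on every individual network, up to powers of $\log d$. We also determine how the rate changes when effects drift over time and when there are carryover effects.
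\end{abstract}

\section{Introduction}

Many experiments are run to learn the total effect, that is, the change in the average outcome when the whole population moves from control to treatment. Population interference makes this difficult. If outcomes respond to the assignments of neighbors, a unit reveals its outcome under full treatment only when its entire neighborhood is treated, and likewise for control \citep{aronow2017}. Two units with a common neighbor can therefore never serve as a treated observation and a control observation at the same time. With neighborhoods of size $d$, one unit can conflict with about $d^2$ others.

In standard experiments, cluster randomization avoids this cost on networks of restricted growth \citep{ugander2013,ugander2023}, where it attains the minimax rate, of order $d/n$ for regular networks \citep{karwa2026}. For general networks, the conflict graph design of \citet{kandiros2024} has variance of order $1/n$ times the largest eigenvalue of the two-hop graph, which is $d^2/n$ on a regular network with few short cycles. \citet{kandiros2026} and \citet{karwa2026} develop minimax theories over all designs and estimators. Their general bounds need not match, and \citet{kandiros2026} conjecture that a sharp description of the risk on a given network is computationally out of reach.

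Panel experiments offer a second source of variation. Switchback designs assign the whole population to one arm at a time \citep{bojinov2023}. They are immune to population interference, but common shocks keep their variance at order $1/T$ however large $n$ is. Designs that randomize across both units and time do better when the network can be clustered \citep{jia2023} or under a linear outcome model \citep{chen2026}. Staggered rollouts have been analyzed under low-degree polynomial or parametric outcome models \citep{cortez2022,boyarsky2023}.

\citet{han2021} ask whether a temporal dimension alleviates population interference in general. Unless $T$ is much larger than $n$, their central limit theorem requires a dependency degree of $o((nT)^{1/4})$, so that a period counts as one more copy of the population. They also introduce a stability assumption that allows information to be shared across periods, and they leave its formal theory open. Two questions remain. Can a period be worth more than a copy of the population, and if so, how much more?

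We answer both questions for the total effect (Section~\ref{sec:pure}). Suppose that effects are stable over time while baselines are arbitrary. For each fixed $T$, the minimax risk on the worst network with neighborhoods of size at most $d$ is of order
\begin{equation}\label{eq:headline}
\min\Bigl\{1,\ \frac{d^{\,1+1/T}}{n}\Bigr\}.
\end{equation}
Thus one period permits consistent estimation for degrees up to $n^{1/2}$, two periods up to $n^{2/3}$, and three periods up to $n^{3/4}$. With logarithmically many periods, every network is as favorable as a union of disjoint households of size $d$, up to logarithmic factors. In that regime we also characterize the risk on each individual network. We then show how much drift in the effects these gains tolerate, and how carryover effects change the exponent (Section~\ref{sec:carry}).

The upper bounds come from a design that we call the rotating holdout. It freezes the neighborhoods of a fresh random sample in each period and treats everyone else. Controlling the neighborhoods of sampled units is familiar from ego-cluster experiments \citep{saintjacques2019} and from the lit-ball design of \citet{karwa2026}. Linking periods through matched observations goes back to rotating samples \citep{patterson1950} and repeat-sales indices \citep{bailey1963}. The last period of our design is a variant of the conflict graph design; see also the ordered-proposal design of \citet{karwa2026}. To our knowledge, the new elements are the nested construction, which reduces the total effect to a short sum of ordinary sampling problems, and the matching lower bound, which uses finite projective geometry.

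Section~\ref{sec:setup} describes the setup and Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

\section{Setup}\label{sec:setup}

\subsection{Assignments}

There are $n$ units and $T$ periods. We write $W_t\in\{0,1\}^n$ for the assignment vector in period $t$, and $\one$ and $\zero$ for the vectors that treat everyone and no one. A design chooses $W_t$ as a measurable function of a random seed and of the outcomes observed before period $t$. Designs may therefore be dependent across units and time, and they may be adaptive.

\subsection{Potential outcomes}

The units are the vertices of a known undirected network $G$. The neighborhood $\N_i$ consists of $i$ and the units adjacent to it, and $d\le n$ is an upper bound on $\max_i|\N_i|$. As in \citet{han2021}, the potential outcomes are fixed, bounded and local.

\begin{assumption}[Bounded local outcomes]\label{as:local}
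The outcome of unit $i$ in period $t$ lies in $[-1,1]$. It depends only on the assignments of the units in $\N_i$ during periods $\max\{1,t-p+1\},\dots,t$.
\end{assumption}

No functional form is imposed. Until Section~\ref{sec:carry} we take $p=1$, so that there are no carryover effects. We then write $Y_{i,t}(w)$ for the potential outcome when $W_t=w$, and we call the collection of all potential outcomes a schedule.

\subsection{Causal effects}

\begin{definition}[Average total effect]
The effect of the assignment $w$ in period $t$, and the average total effect, are
\[
\tau_t(w)=\frac1n\sum_{i=1}^n\{Y_{i,t}(w)-Y_{i,t}(\zero)\},
\qquad
\bar\tau=\frac1T\sum_{t=1}^T\tau_t(\one).
\]
\end{definition}

\begin{assumption}[Stability of effects]\label{as:stable}
For all $w$ and all $t<T$, we have $|\tau_{t+1}(w)-\tau_t(w)|\le\epsilon$. When $\epsilon=0$ we say that effects are stable.
\end{assumption}

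The weak stability assumption of \citet{han2021} bounds the change of every potential outcome by $\epsilon$, and so implies Assumption~\ref{as:stable} with $2\epsilon$. Our assumption leaves the baselines $Y_{i,t}(\zero)$ free. They may contain trends, seasonality, and shocks shared by any set of units, so a before-and-after comparison can be wrong by a constant. All of our lower bounds use schedules in which each unit's own effects satisfy the stability bound. The results are therefore the same under that stronger requirement.

\subsection{Minimax risk}

A strategy is a design together with an estimator $\hat\tau$, which may be any measurable function of the seed and the observed outcomes.

\begin{definition}[Minimax risk]
Let $\mathcal Y_\epsilon$ be the set of schedules that satisfy Assumption~\ref{as:local} with $p=1$ and Assumption~\ref{as:stable}. Define
\[
R_\epsilon(G,T)=\inf_{\text{strategies}}\ \sup_{Y\in\mathcal Y_\epsilon}\E(\hat\tau-\bar\tau)^2,
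\qquad
R_\epsilon(n,d,T)=\max_G R_\epsilon(G,T),
\]
where the maximum is over networks with $n$ units and $\max_i|\N_i|\le d$.
\end{definition}

The expectation is over the design alone. Throughout, $c$ and $C$ denote positive absolute constants.

\section{Panel experiments without carryover effects}\label{sec:pure}

We first describe the design. We then show that it is optimal, both in the worst case and network by network, and give a confidence interval. Finally, we allow the effects to drift.

\subsection{The rotating holdout design}

The design has $J$ rounds, each of which takes one period. Let $U_l$ be the set of units that remain untreated in round $l$, and let $W^{(l)}$ be the assignment that treats all other units. We start from $U_0=\{1,\dots,n\}$ and $W^{(0)}=\zero$; no data are collected in round $0$. Fix sampling probabilities $q_1,\dots,q_n\in(0,1]$.

\begin{definition}[Rotating holdout design]\label{def:design}
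\emph{Holdout rounds.} For $l=1,\dots,J-1$, draw independent $\xi_{i,l}\sim\mathrm{Bernoulli}(q_i)$ and set
\[
U_l=U_{l-1}\cap\bigcup_{i:\,\xi_{i,l}=1}\N_i .
\]
\emph{Closing round.} Let $\mathcal A=\{i:\N_i\cap U_{J-1}\ne\emptyset\}$. Say that $i,k\in\mathcal A$ conflict if $\N_i\cap\N_k\cap U_{J-1}\neq\emptyset$. Let $\delta_i$ be the number of units that conflict with $i$, including $i$, and let $r_i=1/(2\delta_i)$. Order $\mathcal A$ by decreasing $\delta_i$, breaking ties by index, and let $P_i$ be the set of earlier units that conflict with $i$. Independently for $i\in\mathcal A$, draw $\eta_i$ equal to $1$, $-1$ or $0$ with probabilities $r_i$, $r_i$ and $1-2r_i$. Put $Z_i=\eta_i$ if no $k\in P_i$ has $\eta_k=-\eta_i$, and $Z_i=0$ otherwise. Set
\[
U_J=U_{J-1}\cap\bigcup_{i:\,Z_i=-1}\N_i .
\]
\end{definition}

The design does not look at outcomes, and it never withdraws treatment. Let $\pi_i=r_i\prod_{k\in P_i}(1-r_k)$, and let $Y_i^{(l)}$ be the outcome of unit $i$ observed in round $l$. Our estimator is
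\begin{equation}\label{eq:est}
\hat\tau=\frac1n\sum_{l=1}^{J-1}\sum_{i=1}^n\Bigl(1-\frac{\xi_{i,l}}{q_i}\Bigr)Y_i^{(l)}
+\frac1n\sum_{i\in\mathcal A}\frac{Z_i}{\pi_i}\,Y_i^{(J)} .
\end{equation}

\begin{theorem}\label{thm:var}
Suppose that effects are stable, that $T=J$, and that $\sum_{i\in\N_j}q_i\le\kappa$ for every unit $j$. Then $\E\hat\tau=\bar\tau$ and
\begin{equation}\label{eq:var}
\Var(\hat\tau)\le\frac{J-1}{n^2}\sum_{i=1}^n\frac1{q_i}+\frac{20\,d^2\kappa^{J-1}}{n}.
\end{equation}
In particular, the choice $q_i=d^{-1-1/J}$ gives $\Var(\hat\tau)\le(J+19)\,d^{1+1/J}/n$.
\end{theorem}

A unit sampled in round $l$ sees exactly the local assignment of round $l-1$, but in the conditions of the current period. The sample therefore estimates what the population average would have been had the rollout paused. The actual population average is observed, and the difference estimates the effect of one step. The holdout does contaminate almost every other unit. This is harmless, because the next round starts from precisely that contaminated assignment, and the steps add up to the total effect. Sampled units never conflict with each other, so a round can use about $n/d$ of them instead of $n/d^2$.

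By relabeling the two arms of each unit, the same design estimates the contrast between any two assignment vectors.

\subsection{Two minimax theorems}

Our main result is that no strategy has a better exponent than the one in Theorem~\ref{thm:var}.

\begin{theorem}\label{thm:main}
For all $1\le d\le n$ and $T\ge1$, with $J=\min\{T,\lceil\log_2(2d)\rceil\}$,
\[
\frac cT\min\Bigl\{1,\frac{d^{1+1/T}}n\Bigr\}
\ \le\ R_0(n,d,T)\ \le\
\frac CT\min\Bigl\{1,\frac{J^2d^{1+1/T}}n\Bigr\}.
\]
In particular, for fixed $T$ the minimax risk is of order \eqref{eq:headline}, and it tends to zero if and only if $d=o(n^{T/(T+1)})$.
\end{theorem}

For $T=1$ this is the rate of the conflict graph design. Doubling the number of units halves that rate, whereas adding a second period divides it by $\sqrt d$. For fixed $T$, adaptivity, biased estimation and the withdrawal of treatment cannot improve the worst-case order.

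In the network behind the lower bound, the neighborhoods are the hyperplanes of a finite projective space. Define the level of a unit as the largest dimension of a fully treated subspace in its neighborhood. Going from control to full treatment raises the level from $0$ to $T+1$, which takes $T+1$ steps. Under any one assignment, the levels of all units differ by at most one, so a period can compare only the two sides of a single step. After $T$ periods one step remains unexamined, and its effect cannot be separated from the baseline shocks.

Theorem~\ref{thm:main} concerns the worst network. In longer panels the risk can be described on every network. Define the effective degree
\begin{equation}\label{eq:Lambda}
\Lambda(G)=\min\Bigl\{\frac1n\sum_{i=1}^n\frac1{q_i}\ :\ q_i>0\text{ for all }i,\ \ \sum_{i\in\N_j}q_i\le1\text{ for all }j\Bigr\}.
\end{equation}
This is a convex program in $n$ variables. Its value lies between $1$ and $d$, and equals $d$ when every neighborhood has size $d$.

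\begin{theorem}\label{thm:every}
For every network $G$ and every $T\ge1+\lceil2\log_2d\rceil$,
\[
\frac{c}{\log(2d)}\cdot\frac{\Lambda(G)}{nT}\ \le\ R_0(G,T)\ \le\ C\log^2(2d)\cdot\frac{\Lambda(G)}{nT}.
\]
\end{theorem}

Hence all regular networks of a given degree have the same risk up to logarithms, whether they are lattices, unions of cliques or expanders. The lower bound holds even if the effects are linear in the assignments and known up to one scalar. In a long panel, arbitrary neighborhood interference is therefore only logarithmically harder than the least favorable one-parameter linear model on the same network. For optimal design under a given linear exposure model in a single period, see \citet{borusyak2026}.

\subsection{Inference}

The error of \eqref{eq:est} is a sum of sampling errors that form a martingale. A standard exponential inequality \citep{fan2015} then gives an interval that is valid in finite samples, with no condition on a dependency graph.

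\begin{proposition}\label{prop:ci}
Suppose that effects are stable, that $q_i=q=1/(2d)$, and that $T=J\ge1+\log_2(2n/\alpha)$, where $0<\alpha<1$. Let $\hat V=(nq)^{-2}\sum_{l<J}\sum_i\xi_{i,l}(Y_i^{(l)})^2$. For every fixed $\lambda\in(0,nq/2]$,
\[
\PP\Bigl(|\hat\tau-\bar\tau|\le\lambda\hat V+\frac{\log(4/\alpha)}\lambda\Bigr)\ge1-\alpha .
\]
\end{proposition}

We have $\E\hat V\le2dJ/n$. When $J\ge8$ we may take $\lambda=\sqrt{n/(2dJ)}$, which gives an expected half-length of at most $\{1+\log(4/\alpha)\}\sqrt{2dJ/n}$. With $O(\log n)$ periods, the interval shrinks whenever $d=o(n/\log n)$.

\subsection{Effects that drift over time}

Exact stability is an idealization. The next theorem gives the risk for every value of $\epsilon$.

\begin{theorem}\label{thm:drift}
For all $1\le d\le n$, $T\ge1$ and $\epsilon\ge0$, let
\[
\Psi=\frac1T\min\Bigl\{1,\ \frac{d^2}n,\ \frac{d^{1+1/T}}n+\epsilon^2\Bigr\}.
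\]
Then $c\,\Psi/\log(2d)\le R_\epsilon(n,d,T)\le C\,\Psi\log^3(2d)$.
\end{theorem}

The three terms correspond to three designs: a switchback, a conflict graph design repeated in every period, and a repeated rotating holdout whose rounds are run in a randomly shifted order. All three estimators are unbiased whatever the true drift. Up to logarithms, the full gain from time survives as long as $\epsilon^2\le d^{1+1/T}/n$. Once $\epsilon^2\ge\min\{1,d^2/n\}$, a period is worth no more than an independent copy of the experiment. Some stability is therefore necessary for the gain.

\section{Panel experiments with carryover effects}\label{sec:carry}

We now allow $p>1$ in Assumption~\ref{as:local}. For $t\ge p$, let $Y_{i,t}(w)$ denote the outcome when the assignment $w$ has been held for the last $p$ periods, and define $\tau_t(w)$ as before.

\begin{assumption}[Stability of sustained effects]\label{as:sustained}
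For every $w$, the effect $\tau_t(w)$ is the same for all $t\ge p$.
\end{assumption}

Outcomes during a transition between assignments need not be stable. The estimand is the common value $\tau$ of $\tau_t(\one)$, and $R^{(p)}(G,T)$ denotes its minimax risk under Assumptions~\ref{as:local} and~\ref{as:sustained}.

\begin{theorem}\label{thm:carry}
For every network and every $T\ge p$, we have $R^{(p)}(G,T)=R_0(G,\lfloor T/p\rfloor)$. In particular, when $\lfloor T/p\rfloor$ is fixed, the worst-case minimax risk is of order $\min\{1,d^{\,1+1/\lfloor T/p\rfloor}/n\}$.
\end{theorem}

In a long panel, carryover multiplies the risk by about $p$. In a short panel it changes the exponent of the degree, so the two kinds of interference compound each other.

\subsection{Long-range interference}

The design is robust to small violations of locality in space and time.

\begin{proposition}\label{prop:long}
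Suppose that every potential outcome is within $\gamma$ of the corresponding outcome of a schedule that satisfies Assumptions~\ref{as:local} and~\ref{as:sustained}. Run the design with $q_i=1/(2d)$ and $J=1+\lceil2\log_2d\rceil$, holding each round for $p$ periods and using the outcomes of its last period. Then, for every $t\ge p$,
\[
\bigl\{\E(\hat\tau-\tau_t^{TE})^2\bigr\}^{1/2}\le\sqrt{\frac{2Jd+20}n}+(5J+2)\gamma ,
\]
where $\tau_t^{TE}$ is the average effect in period $t$ of treating everyone throughout, relative to treating no one.
\end{proposition}

\begin{example}[Contagion]
Let $Y_{i,t}=b_{i,t}+S_{i,t}$, where $b_{i,t}$ is an arbitrary baseline and both terms lie in $[-1/2,1/2]$. Let $S_{i,t}=\Phi_i(S_{t-1},W_{i,t})$. Suppose that $\Phi_i$ reads only the states in a network neighborhood of size at most $\Delta$, and that it is $\rho$-Lipschitz in those states for the maximum norm, with $0<\rho<1$. This covers nonlinear contagion and bounded linear autoregressions, for which interference and carryover can have unlimited range.

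Restarting the recursion from $S_0$ at time $t-p$ changes $S_{i,t}$ by at most $\rho^p$. Proposition~\ref{prop:long} thus applies to the $(p-1)$-hop network, with $\gamma=\rho^p$ and $d=\min\{n,\Delta^{p-1}\}$. Taking $p=\lceil\log n/\log(\Delta\rho^{-2})\rceil$ gives mean squared error $O(n^{-a}\log^2n)$ from $O(\log^2n)$ periods, where $a=\log(\rho^{-2})/\log(\Delta\rho^{-2})$. A variance of order $d^2/n$ would give $\Delta^2$ in place of $\Delta$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

When effects are stable, additional periods lower the power of the degree in the minimax risk from $2$ to $1+1/T$, and a simple rollout attains this rate. Drift removes the gain once it reaches the error of a single-period experiment. Carryover replaces $T$ by $\lfloor T/p\rfloor$.

Several questions remain. First, our bounds match up to constants when $T$ is fixed and effects are stable, but only up to powers of $\log d$ otherwise. Second, for short panels we have found the worst-case risk, not the risk on a given network. Third, Theorem~\ref{thm:carry} leaves transitions unrestricted, and assuming that they too are stable might lower the cost of carryover. Finally, the design requires a known network, or a known network that contains the true one.

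\appendix
\numberwithin{equation}{section}

\section{Proofs of the upper bounds}

We begin with two lemmas. The first controls the closing round by a covariance calculation of the kind used by \citet{kandiros2024}. For $i\in\mathcal A$ and $s=\pm1$, let $V_{i,s}=1\{Z_i=s\}/\pi_i$.

\begin{lemma}\label{lem:close}
Conditionally on the holdout rounds, $\E V_{i,s}=1$ and
\[
\sum_{i,k\in\mathcal A}\ \sum_{s,s'}|\Cov(V_{i,s},V_{k,s'})|\le20\,d^2\,|U_{J-1}| .
\]
\end{lemma}

\begin{proof}
Independence of the $\eta$'s gives $\PP(Z_i=s)=\pi_i$. Every $k\in P_i$ has $r_k\le r_i$, so $\sum_{k\in P_i}r_k\le\delta_ir_i=1/2$. Hence $\pi_i\ge r_i/2=1/(4\delta_i)$. We bound the sum over the four pairs of signs in three cases.

If $k=i$, the sum is $2(1/\pi_i-1)+2\le8\delta_i$.

If $k\neq i$ conflicts with $i$, then $Z_i$ and $Z_k$ cannot have opposite nonzero signs, so the two covariances with $s\ne s'$ equal $-1$. For $s=s'$ we have $0\le\E V_{i,s}V_{k,s}\le r_ir_k/(\pi_i\pi_k)\le4$. The sum over signs is at most $8$, and the total over such $k$ is at most $8\delta_i$.

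If $i$ and $k$ do not conflict, then $V_{i,s}$ and $V_{k,s'}$ share only the variables $\eta_j$ with $j\in P_i\cap P_k$. Taking products over these $j$,
\[
\E V_{i,s}V_{k,s}=\prod_j\frac1{1-r_j},
\qquad
\E V_{i,s}V_{k,-s}=\prod_j\frac{1-2r_j}{(1-r_j)^2}.
\]
Let $x_{ik}=\sum_{j\in P_i\cap P_k}r_j\le1/2$. The first product lies in $[1,1+2x_{ik}]$ and the second in $[1-2x_{ik},1]$. These pairs therefore contribute at most $8\sum_{i,k}x_{ik}\le8\sum_jr_j\delta_j^2=4\sum_j\delta_j$ in all.

The three cases add up to at most $20\sum_i\delta_i$. Each unit of $U_{J-1}$ belongs to at most $d$ neighborhoods, and so creates at most $d^2$ ordered conflicting pairs. Thus $\sum_i\delta_i\le d^2|U_{J-1}|$.
\end{proof}

The assignments can all be drawn in advance, so the rounds may be run in any order. The second lemma allows for this and does not assume stability.

\begin{lemma}\label{lem:decomp}
Suppose that Assumption~\ref{as:local} holds with $p=1$, that $\sum_{i\in\N_j}q_i\le\kappa$ for all $j$, and that the rounds are run in fixed distinct periods $t_1,\dots,t_J$. Then
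\begin{equation}\label{eq:decomp}
\hat\tau=\tau_{t_J}(\one)+\sum_{l<J}\bigl\{\tau_{t_l}(W^{(l)})-\tau_{t_{l+1}}(W^{(l)})\bigr\}+M,
\end{equation}
where $\E M=0$ and $\E M^2$ is at most the right side of \eqref{eq:var}.
\end{lemma}

\begin{proof}
Let $l<J$. If $\xi_{i,l}=1$, then $\N_i\cap U_l=\N_i\cap U_{l-1}$, and so $Y_i^{(l)}=Y_{i,t_l}(W^{(l-1)})$. Round $l$ therefore contributes $\tau_{t_l}(W^{(l)})-\tau_{t_l}(W^{(l-1)})+M_l$ to \eqref{eq:est}, where
\begin{equation}\label{eq:Ml}
M_l=\frac1n\sum_i\Bigl(1-\frac{\xi_{i,l}}{q_i}\Bigr)Y_{i,t_l}(W^{(l-1)}).
\end{equation}
Given the draws of rounds $1,\dots,l-1$, the outcomes in \eqref{eq:Ml} are constants. Hence $M_l$ has conditional mean zero and conditional variance at most $n^{-2}\sum_i1/q_i$.

In the closing round, $Z_i=-1$ implies $\N_i\cap U_J=\N_i\cap U_{J-1}$. If $Z_i=1$, then no unit that conflicts with $i$ has $Z_k=-1$, so $\N_i\cap U_J=\emptyset$. This round contributes
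\[
\frac1n\sum_{i\in\mathcal A}\bigl\{V_{i,1}Y_{i,t_J}(\one)-V_{i,-1}Y_{i,t_J}(W^{(J-1)})\bigr\}.
\]
Units outside $\mathcal A$ satisfy $Y_{i,t_J}(W^{(J-1)})=Y_{i,t_J}(\one)$. By Lemma~\ref{lem:close}, the contribution equals $\tau_{t_J}(\one)-\tau_{t_J}(W^{(J-1)})+M_J$, where $M_J$ has conditional mean zero and conditional variance at most $20d^2|U_{J-1}|/n^2$.

A unit $j$ belongs to $U_{J-1}$ only if $\N_j$ contains a sampled unit in each of the $J-1$ independent holdout rounds. Thus $\E|U_{J-1}|\le n\kappa^{J-1}$. The $M_l$ are orthogonal, so $M=\sum_lM_l$ has the stated moments. Adding the contributions and using $\tau_{t_1}(\zero)=0$ gives \eqref{eq:decomp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
With stable effects, \eqref{eq:decomp} reads $\hat\tau=\bar\tau+M$. For the last claim take $\kappa=d^{-1/J}$, so that $d^2\kappa^{J-1}=d^{1+1/J}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main}--\ref{thm:drift}]
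Two bounds hold for every $\epsilon$. First, draw independent fair signs $\sigma_t$, and treat everyone if $\sigma_t=1$ and no one otherwise. Then $2(nT)^{-1}\sum_{i,t}\sigma_tY_{i,t}(W_t)$ is unbiased, with variance at most $4/T$. Second, run the design with $J=1$ independently in each period and average the estimates. By Lemma~\ref{lem:decomp}, the average is unbiased, with variance at most $20d^2/(nT)$.

Now let $J\le T$, and split the periods into consecutive blocks of lengths $J_k\in[J,2J)$. In block $k$, run an independent copy of the design with $J_k$ rounds. Assign the rounds to the periods of the block by an independent, uniformly random cyclic shift. Let $\hat\tau_k$ be the resulting estimate, and let $\bar\tau_k$ be the average of $\tau_t(\one)$ over the block.

Apply Lemma~\ref{lem:decomp} conditionally on the shift. Each $t_l$ is uniform on the block and independent of the $W^{(l)}$. The first term of \eqref{eq:decomp} thus has mean $\bar\tau_k$ and the second has mean zero, so $\E\hat\tau_k=\bar\tau_k$. The first term is within $J_k\epsilon$ of $\bar\tau_k$. The second is at most $\epsilon\sum_l|t_{l+1}-t_l|\le2J_k\epsilon$ in absolute value. Since $\sum_k(J_k/T)^2\le2J/T$, the unbiased estimator $\sum_k(J_k/T)\hat\tau_k$ has variance at most
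\begin{equation}\label{eq:blocks}
\frac{2J}T\Bigl(2\max_kB_k+72J^2\epsilon^2\Bigr),
\end{equation}
where $B_k$ is the right side of \eqref{eq:var} for block $k$.

For Theorems~\ref{thm:main} and~\ref{thm:drift}, take $J=\min\{T,\lceil\log_2(2d)\rceil\}$, and $q_i=d^{-1-1/J_k}$ in block $k$. Then $d^{1/J_k}\le2d^{1/T}$, so $B_k\le42Jd^{1+1/T}/n$. Hence \eqref{eq:blocks} is at most $CT^{-1}(J^2d^{1+1/T}/n+J^3\epsilon^2)$. Using the best of the three strategies proves both upper bounds.

For Theorem~\ref{thm:every}, take $J=1+\lceil2\log_2d\rceil$, and let $q$ be half of the minimizer in \eqref{eq:Lambda}. Then $\kappa=1/2$ and $d^2\kappa^{J_k-1}\le1$, so $B_k\le24J\Lambda(G)/n$. The claim follows from \eqref{eq:blocks} with $\epsilon=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
We have $\PP(U_{J-1}\neq\emptyset)\le n2^{1-J}\le\alpha/2$. Outside this event, $\hat\tau-\bar\tau=\sum_{l<J}M_l$. Let $x=\pm\lambda Y_{i,l}(W^{(l-1)})/(nq)$, so that $|x|\le1/2$ and $e^{x-x^2}\le1+x$. Conditionally on the earlier rounds,
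\[
\E\exp\{\xi_{i,l}(x-x^2)-qx\}\le(1+qx)e^{-qx}\le1 .
\]
Multiplying over $i$ and iterating over $l$ gives $\E\exp\{\mp\lambda\sum_{l<J}M_l-\lambda^2\hat V\}\le1$. By Markov's inequality, each of the two one-sided bounds fails with probability at most $\alpha/4$.
\end{proof}

\section{Proofs of the lower bounds}

We bound the maximum risk from below by the average risk under a prior on schedules. Let $f(x)=\frac{35}{32}(1-x^2)^3$ on $[-1,1]$, and $f(x)=0$ elsewhere. This density is twice continuously differentiable on $\mathbb R$. On $(-1,1)$, let $h=-(\log f)''=6(1+x^2)/(1-x^2)^2$. Then $h>0$ and
\[
\int hf=\int (f')^2/f=21/2 .
\]
The next lemma adapts the integration by parts behind the van Trees inequality to a direction that depends on the realized assignments.

\begin{lemma}\label{lem:hidden}
Let $\theta\mapsto Y^\theta$ be a linear map from $\mathbb R^N$ to real-valued schedules, with $Y^\theta\in\mathcal Y_\epsilon$ for all $\theta\in[-1,1]^N$. Suppose that for every assignment path $w=(w_1,\dots,w_T)$ there is a vector $v(w)\in\mathbb R^N$ such that
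\[
Y^{v(w)}_{i,t}(w_t)=0\quad\text{for all }i,t,
\qquad\text{and}\qquad
\bar\tau(Y^{v(w)})\ge a>0 .
\]
If the coordinates of $\theta$ are independent with density $f$, then every strategy satisfies
\[
\E(\hat\tau-\bar\tau)^2\cdot\E\sum_{k=1}^Nv_k(W)^2h(\theta_k)\ \ge\ a^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $|\hat\tau|\le2$ and that the strategy is defined for all real outcomes. Fix the seed, and let $\Theta_w$ be the set of $\theta\in\mathbb R^N$ for which the design produces the path $w$. Write $v=v(w)$. If $\theta\in\Theta_w$, induction on $t$ shows that $\theta+uv$ produces the same assignments and the same observed outcomes for every real $u$. Thus $\Theta_w$ is a union of lines parallel to $v$, and $\hat\tau$ is constant on each of them.

Let $F(\theta)=\prod_kf(\theta_k)$. On each of these lines, integration by parts gives
\[
\int(\hat\tau-\bar\tau)\,\partial_vF=\bar\tau(Y^v)\int F,
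\qquad
\int\partial_v^2F=0 .
\]
Both derivatives vanish where $F=0$. Elsewhere, put $S=\partial_vF/F$ and note that $\partial_v^2F/F=S^2-\sum_kv_k^2h(\theta_k)$. Integrating over the lines, summing over $w$ and averaging over the seed yields
\[
\E\{(\hat\tau-\bar\tau)S\}\ge a,
\qquad
\E S^2=\E\sum_kv_k(W)^2h(\theta_k).
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The networks in the next lemma are blow-ups of the classical orthogonality graphs over finite fields \citep[see, e.g.,][]{alon1997}.

\begin{lemma}\label{lem:levels}
Let $Q=\min\{n,d^{1+1/T}\}$. There is a network on $s$ units, with $Q/16\le s\le n$ and neighborhoods of size at most $d$, and there are functions $\ell_i:\{0,1\}^s\to\{0,\dots,T+1\}$, such that:
\begin{enumerate}
\item[(i)] $\ell_i(w)$ depends only on the assignments in $\N_i$;
\item[(ii)] $\ell_i(\zero)=0$ and $\ell_i(\one)=T+1$;
\item[(iii)] $|\ell_i(w)-\ell_k(w)|\le1$ for all $i$, $k$ and $w$.
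\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\min\{d,n^{T/(T+1)}\}$, so that $Q=D^{1+1/T}$. If $D<2^{T+1}$, then $Q<4D$. In this case take a clique on $s=\lfloor D\rfloor\ge Q/8$ units, and let every $\ell_i(w)$ equal $T+1$ times the assignment of the first unit.

Otherwise, $x=(D/2)^{1/T}\ge2$. Let $b$ be the power of two in $(x/2,x]$, and let $m=\lfloor D/(2b^T)\rfloor\ge1$. Then $D/4\le mb^T\le D/2$. Call the one-dimensional subspaces of $\mathbb F_b^{T+2}$ points, and place $m$ units at each point. Join two distinct units if their points are orthogonal for the standard bilinear form.

Let $H_i$ be the subspace orthogonal to the point of unit $i$. It has dimension $T+1$ and contains $1+b+\dots+b^T\le2b^T-1$ points. Hence $|\N_i|\le2mb^T\le d$. The number of units is $s=m(1+b+\dots+b^{T+1})$, which satisfies
\[
\frac Q{16}\le\frac{Dx}8\le mb^{T+1}\le s\le2mb^{T+1}\le Dx\le Q\le n .
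\]

Call a subspace treated if every unit at each of its points is treated; the zero subspace is always treated. Let $\ell_i(w)$ be the largest dimension of a treated subspace of $H_i$. Properties (i) and (ii) are immediate. If $E\subseteq H_i$ is treated, then $E\cap H_k$ is a treated subspace of $H_k$. Its dimension is at least $\dim E-1$, because $H_k$ has codimension one. This proves (iii).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $K=\lfloor n/s\rfloor$ disjoint copies of the network in Lemma~\ref{lem:levels}. They contain at least half of the units. The remaining units are isolated and have outcome zero. For a unit $i$ in copy $g$, set
\[
Y_{i,t}(w)=\tfrac12\bigl(\beta_{g,t}+\phi_{g,\ell_i(w)}\bigr),
\qquad\phi_{g,0}=0 .
\]
The parameter $\theta$ consists of $\beta_{g,1},\dots,\beta_{g,T}$ and $\phi_{g,1},\dots,\phi_{g,T+1}$ for all $g$, so $N=K(2T+1)$. For $\theta\in[-1,1]^N$, the schedule is bounded and local, and its effects are stable.

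Fix a path $w_1,\dots,w_T$ and a copy $g$. Say that period $t$ splits $L\in\{0,\dots,T\}$ if the copy contains both a unit with $\ell_i(w_t)\le L$ and a unit with $\ell_i(w_t)>L$. By (iii), a period splits at most one value. There are $T$ periods and $T+1$ values, so some value $L_g$ is never split. Define $v(w)$ by
\[
\phi_{g,l}=1\{l>L_g\},
\qquad
\beta_{g,t}=-1\{\ell_i(w_t)>L_g\},
\]
where the last indicator is the same for all units $i$ of the copy. Under $v(w)$, every outcome observed along the path is zero, while every unit in a copy has total effect $1/2$.

Lemma~\ref{lem:hidden} applies with $a=1/4$. Since $|v_k|\le1$ and $h>0$, we have $\E\sum_kv_k(W)^2h(\theta_k)\le21N/2\le32KT$. As $K\le16n/Q$,
\[
R_0(n,d,T)\ge\frac1{512\,KT}\ge\frac{Q}{8192\,nT}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:every}]
Write $\Lambda=\Lambda(G)$, and let $q$ attain the minimum in \eqref{eq:Lambda}. The Karush--Kuhn--Tucker conditions give multipliers $\nu_j\ge0$ with $q_i^{-2}=\sum_{j\in\N_i}\nu_j$. By complementary slackness,
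\[
\sum_j\nu_j=\sum_j\nu_j\sum_{i\in\N_j}q_i=\sum_i\frac1{q_i}=n\Lambda .
\]
Let $\mu_j=\nu_j/(n\Lambda)$ and $m_i=\sum_{j\in\N_i}\mu_j\in(0,1]$. Then
\[
\sum_j\mu_j=1,\qquad\sum_im_i\le d,\qquad\sum_i\sqrt{m_i}=\sqrt{n\Lambda}.
\]

Let the $\zeta_{j,t}$ be standard normal, and let the scalar $\theta$ and the $e_{i,t}$ have density $f$, all independently. Let $\psi$ be truncation to $[-H,H]$, where $H=\sqrt{2\log d}$. Define
\[
B_{i,t}=\sum_{j\in\N_i}\sqrt{\frac{\mu_j}{m_i}}\,\zeta_{j,t},
\qquad
x_i(w)=\sum_{j\in\N_i}\frac{\mu_jw_j}{\sqrt{m_i}},
\qquad
Y_{i,t}(w)=\frac{\psi(B_{i,t})+e_{i,t}+\theta x_i(w)}{H+2}.
\]
Each $B_{i,t}$ is standard normal, and $0\le x_i(w)\le\sqrt{m_i}\le1$. Every realization of this schedule lies in $\mathcal Y_0$, and $\bar\tau=\theta\sqrt{\Lambda/n}/(H+2)$.

Fix the seed, and give the estimator the additional data $\tilde\zeta_{j,t}=\zeta_{j,t}+\theta\sqrt{\mu_j}\,W_{j,t}$. These determine $\tilde B_{i,t}=B_{i,t}+\theta x_i(W_t)$. Up to a constant, period $t$ contributes to the likelihood of $\theta$ the factor
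\[
\prod_j\exp\Bigl\{-\tfrac12\bigl(\tilde\zeta_{j,t}-\theta\sqrt{\mu_j}\,W_{j,t}\bigr)^2\Bigr\}
\prod_if\Bigl((H+2)Y_{i,t}-\psi\bigl(\tilde B_{i,t}-\theta x_i(W_t)\bigr)-\theta x_i(W_t)\Bigr),
\]
where $Y_{i,t}$ is the observed outcome. This factor is Lipschitz in $\theta$, and its score is
\[
\sum_j\sqrt{\mu_j}\,W_{j,t}\zeta_{j,t}-\sum_i\frac{f'(e_{i,t})}{f(e_{i,t})}\,x_i(W_t)\,1\{|B_{i,t}|>H\}.
\]
We have $\PP(|B_{i,t}|>H)\le e^{-H^2/2}=1/d$. Given $\theta$ and the past, the score therefore has mean zero and variance at most $1+\frac{21}{2d}\sum_im_i\le\frac{23}2$. The Fisher information of the whole experiment is at most $23T/2$.

We use the van Trees inequality in the following form \citep{gill1995}. If the likelihood is absolutely continuous in $\theta$, with a mean-zero score and Fisher information at most $I$, then under the prior $f$ every estimator of $\theta$ has mean squared error at least $1/\{I+\int(f')^2/f\}$. Here this is at least $1/(22T)$, so
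\[
R_0(G,T)\ge\frac{\Lambda}{22\,nT\,(2+\sqrt{2\log d})^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:drift}]
The risk is nondecreasing in $\epsilon$, and $\Psi$ is constant for $\epsilon\ge1$. Also, $T\Psi\le\min\{1,d^{1+1/T}/n\}+\min\{\epsilon^2,d^2/n\}$. In view of Theorem~\ref{thm:main}, it suffices to show for $0<\epsilon\le1$ that
\begin{equation}\label{eq:driftlow}
R_\epsilon(n,d,T)\ge\frac cT\min\Bigl\{\epsilon^2,\frac{d^2}{n\log(2d)}\Bigr\}.
\end{equation}
Let $k=\lfloor d/8\rfloor$. If $d$ is below an absolute constant, \eqref{eq:driftlow} follows from Theorem~\ref{thm:main}. We may therefore assume that $k\ge1$ and $16\log(ek^2)\le k$.

\emph{The network.} Take $n_0=\lfloor n/2\rfloor$ senders and $n_0$ receivers, and let $s=\lceil8n_0\log(ek^2)/k^2\rceil$. Since $k\le n_0/2$, we have $ks\le n_0$. Join each sender to $2k$ receivers drawn independently and uniformly, with replacement.

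Fix two sets of $s$ receivers. A sender's first $k$ draws hit the first set with probability at least $1-e^{-ks/n_0}\ge ks/(2n_0)$. Independently, the same holds for its last $k$ draws and the second set. The probability that some pair of such sets has no common sender is thus at most
\[
\Bigl(\frac{en_0}s\Bigr)^{2s}\exp\Bigl(-\frac{k^2s^2}{4n_0}\Bigr)\le\Bigl(\frac{n_0}{sk^2}\Bigr)^{2s}<1 .
\]
Fix a realization in which every pair has a common sender. At most $n_0/4$ receivers have $d$ or more senders. Delete their edges, and let $\mathcal R$ be the set of the other receivers. Then $|\mathcal R|\ge n/4$, and all neighborhoods have size at most $d$.

Let $x_i^+(w)$ and $x_i^-(w)$ indicate that $\N_i$ is entirely treated and entirely untreated, respectively. Receivers of these two kinds cannot share a sender. Hence, for every $w$, there is a sign $\sigma(w)$ with $\sum_{i\in\mathcal R}x_i^{\sigma(w)}(w)\le s-1$.

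\emph{The prior.} Units outside $\mathcal R$ have outcome zero. For $i\in\mathcal R$, let
\[
Y_{i,t}(w)=\frac\epsilon4\bigl\{\theta_t^+x_i^+(w)-\theta_t^-x_i^-(w)\bigr\}+\frac12\beta_{i,t}.
\]
When the parameters $\theta_t^\pm$ and $\beta_{i,t}$ lie in $[-1,1]$, outcomes are bounded by $1$ and effects by $\epsilon/2$. The schedule then lies in $\mathcal Y_\epsilon$.

Given a path, define the period-$t$ coordinates of $v(w)$, with $\sigma=\sigma(w_t)$, by
\[
\theta_t^{\sigma}=1,\qquad\theta_t^{-\sigma}=0,\qquad\beta_{i,t}=-\sigma\epsilon\,x_i^\sigma(w_t)/2 .
\]
All observed outcomes vanish, and Lemma~\ref{lem:hidden} applies with $a=\epsilon/16$. The period-$t$ coordinates of $v(W)$ depend only on $W_t$, which is independent of the period-$t$ parameters. The second expectation in Lemma~\ref{lem:hidden} is therefore at most $\frac{21}2T\{1+\epsilon^2(s-1)\}$. Since $s-1\le Cn\log(2d)/d^2$, this proves \eqref{eq:driftlow}.
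\end{proof}

\section{Proofs for carryover effects}

\begin{proof}[Proof of Theorem~\ref{thm:carry}]
Let $m=\lfloor T/p\rfloor$. Given a strategy for $m$ periods without carryover, hold its $k$th assignment during periods $(k-1)p+1,\dots,kp$, and report to it the outcomes of period $kp$. The strategy then faces a schedule in $\mathcal Y_0$ with estimand $\tau$. Hence $R^{(p)}(G,T)\le R_0(G,m)$.

Conversely, let $y\in\mathcal Y_0$ be a schedule for $m$ periods. Define a schedule for $T$ periods whose outcomes are zero for $t<p$, and are $y_{i,k}(w_{kp})$, with $k=\lfloor t/p\rfloor$, for $t\ge p$. Since $t-p+1\le kp\le t$, it satisfies Assumptions~\ref{as:local} and~\ref{as:sustained}, and it has the same estimand as $y$. Any strategy for $T$ periods can be simulated on this schedule by submitting $W_p,W_{2p},\dots,W_{mp}$ in turn to the experiment $y$. Hence $R_0(G,m)\le R^{(p)}(G,T)$.
\end{proof}

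\begin{proof}[Proof of Proposition~\ref{prop:long}]
On the approximating schedule, Theorem~\ref{thm:var} with $\kappa=1/2$ gives mean squared error at most $(2Jd+20)/n$. The two estimands differ by at most $2\gamma$. The design does not depend on the outcomes, so the two estimates differ by at most $\gamma$ times the sum of the absolute weights in \eqref{eq:est}.

In a holdout round, this sum is at most $1+(2d/n)\sum_i\xi_{i,l}$, whose $L^2$ norm is at most $1+\sqrt{1+2d/n}<5$. In the closing round it is $n^{-1}\sum_{i,s}V_{i,s}$, whose second moment is at most $4+20/n<25$ by Lemma~\ref{lem:close}. The triangle inequality in $L^2$ gives the result.
\end{proof}

\end{document}
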